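\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}

\title{\bf Well-posedness and convergence of the second order flow of $p$-elastic theta-networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the second order gradient flow of $p$-elastic planar theta-networks introduced by Novaga and Pozzi. For every $p\in(1,\infty)$, all lengths and every initial network of finite energy, there is a unique global weak solution, and it converges to a single critical point at an algebraic rate. The Lagrange multipliers can be chosen bounded if $p\ge2$ or if one curve is strictly shorter than the others. In all remaining cases they may fail to be integrable. Convergence follows from a one-sided \L ojasiewicz inequality, whose two-sided version is false for $p>2$.
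\end{abstract}

{\small\textbf{Keywords:} elastic flow of networks, uniqueness, \L ojasiewicz inequality, flat-core $p$-elasticae}

\section{Introduction}

A planar \emph{theta-network} consists of three curves with a common initial point and a common final point. We take the curves inextensible, parametrized by arc-length on $I_j=(0,L_j)$, and ordered so that
\[
0<L_3\le L_2\le L_1 .
\]
Fix $p\in(1,\infty)$ and put $q=p/(p-1)$. A curve of length $L$ is described by its tangent angle $\theta\in W^{1,p}(0,L)$. Its tangent and normal are $T(\theta)=(\cos\theta,\sin\theta)$ and $N(\theta)=(-\sin\theta,\cos\theta)$. Its $p$-elastic energy, chord and bending moment are
\[
F(\theta)=\frac1p\int_0^L|\theta_s|^p\,ds,\qquad P(\theta)=\int_0^LT(\theta)\,ds,\qquad w=|\theta_s|^{p-2}\theta_s .
\]
Up to translations, the theta-networks of finite energy form the set
\[
H=\big\{\bt=(\theta^1,\theta^2,\theta^3)\ :\ \theta^j\in W^{1,p}(I_j),\ P(\theta^1)=P(\theta^2)=P(\theta^3)\big\},
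\]
and we write $F(\bt)=\sum_jF(\theta^j)$. The $L^2$-gradient flow of $F$ on $H$ is the system
\begin{equation}\label{flow}
\theta^j_t=w^j_s+\La_j\cdot N(\theta^j),\qquad w^j\in H^1_0(I_j),\qquad \La_1+\La_2+\La_3=0,
\end{equation}
with Lagrange multipliers $\La_j=\La_j(t)\in\R^2$. It was derived by Novaga and Pozzi \cite{NP}, in whose notation $\La_2=\vec\lambda$ and $\La_3=-\vec\mu$.

We call $\bt$ a \emph{weak solution} on $[0,t_*)$ if
\[
\theta^j\in L^\infty(0,t_1;W^{1,p}(I_j))\cap H^1(0,t_1;L^2(I_j))\qquad\text{for all }t_1<t_*,
\]
if $\bt(t)\in H$ for all $t$, and if for almost every $t$ there are multipliers for which \eqref{flow} holds. No integrability in time is required of the multipliers. A \emph{critical point} is a time-independent weak solution. Throughout, $\|\cdot\|$ is the $L^2$-norm in $s$, of a function or of a tuple of functions.

Under the assumption $L_3<L_2$, it is shown in \cite[Theorems 1.1 and 1.2]{NP} that a global weak solution exists, that its multipliers are bounded, and that it approaches a critical point along a sequence of times. For $L_2=L_3$, \cite[Theorem 1.3]{NP} gives a solution only until two curves become straight. Uniqueness is left open there. Our first two results remove these restrictions.

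\begin{thm}\label{thm:wp}
For every $p\in(1,\infty)$, all lengths and every $\bt_0\in H$, there is exactly one weak solution on $[0,\infty)$ with $\bt(0)=\bt_0$. It satisfies $w^j\in L^2_{\rm loc}([0,\infty);H^1_0(I_j))$ and
\begin{equation}\label{energy}
F(\bt(t))+\int_0^t\|\bt_t\|^2\,dt'=F(\bt_0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:conv}
For each solution of Theorem \ref{thm:wp} there are a critical point $\bt_\infty\in H$ and constants $C,\gamma>0$ such that
\[
\|\bt(t)-\bt_\infty\|_{W^{1,p}}+\int_t^\infty\|\bt_t\|\,dt'\le C(1+t)^{-\gamma}\qquad\text{for all }t\ge0 .
\]
\end{thm}

The obstacle to the case $L_2=L_3$ in \cite{NP} is the lack of a bound on the multipliers. We determine exactly when such a bound holds.

\begin{thm}\label{thm:mult}
(i) If $p\ge2$ or $L_3<L_2$, then for every $\bt_0\in H$ the multipliers can be chosen in $L^\infty(0,\infty)$.

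(ii) If $1<p<2$ and $L_3=L_2$, there is a smooth $\bt_0\in H$ whose second and third curves become straight at a time $t_*\in(0,1)$, and for which every choice of multipliers satisfies $\int_0^{t_*}(|\La_2|+|\La_3|)\,dt=\infty$.
\end{thm}

Thus \cite[Theorem 1.1]{NP}, which asserts square integrable multipliers, holds as stated for all lengths if and only if $p\ge2$. For $p<2$ the wider notion of solution used here is needed.

Theorem \ref{thm:conv} rests on a gradient inequality. We prove it for any finite family of curves whose chords obey affine constraints. This covers all planar networks with hinged junctions, with or without pinned vertices. For theta-networks, $\cV$ below is the diagonal of $(\R^2)^3$ and $\mathbf P_0=0$.

\begin{thm}\label{thm:loj}
Let $p\in(1,\infty)$ and $L_1,\dots,L_M>0$. Let $\cV$ be a linear subspace of $(\R^2)^M$, and let $\mathbf P_0\in(\R^2)^M$, $e\ge0$, $r_0>0$. There is $\ve\in(0,\frac12)$ such that
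\[
(F(\bt)-e)^{1-\ve}\le\Big(\sum_{j=1}^M\|w^j_s+\La_j\cdot N(\theta^j)\|^2\Big)^{1/2}
\]
whenever $e<F(\bt)<e+\ve$, $w^j\in H^1_0(0,L_j)$, $(P(\theta^j))_j\in\mathbf P_0+\cV$, and $\La=(\La_j)_j\in\cV^\perp$ satisfies $|\La|\le r_0$.
\end{thm}

The inequality concerns only energies above $e$. For $p>2$ the usual version with $|F-e|$ is false, because critical values can accumulate from below (Remark \ref{rem:false}). Our proof does not give explicit values for $\ve$ or $\gamma$.

The second order flow goes back to Wen \cite{Wen} for closed curves and to Lin, Lue and Schwetlick \cite{LLS} for hinged ones, both with $p=2$. Okabe, Pozzi and Wheeler \cite{OPW} treat closed curves for general $p$. They obtain uniqueness for $p=2$, and for $p>2$ under smallness and regularity assumptions. Full convergence of elastic flows is usually derived from the \L ojasiewicz--Simon inequality \cite{Simon}; see \cite{DLR} for a second order flow with quadratic bending energy. That method requires an analytic energy, and for $p\ne2$ it breaks down where the curvature vanishes. Accordingly, Pozzetta's convergence theorem for the fourth order flow \cite{Poz} is restricted to $p\ge2$, and for $p>2$ it assumes a limit with nowhere vanishing curvature. In our problem the curvature always vanishes at the junctions. Moreover, for $p>2$ there are continua of \emph{flat-core} critical points, in which loops slide along straight segments \cite{Wat,MY}.

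We therefore argue differently. Using action--angle variables, we compare an almost critical curve with one of three explicit finite dimensional models. These correspond to the straight, wavelike and flat-core curves in the classification of Miura and Yoshizawa \cite{MY}. The models are definable in an o-minimal structure, and we conclude with a variant of Kurdyka's gradient inequality \cite{Kur}. The number of waves may be unbounded, but the model energy is monotone in this number, which is enough for a one-sided estimate. The case $L_2=L_3$ requires one more observation: an almost straight curve with small velocity cannot be under strong tension. Since the forces balance, it cannot be under strong compression either.

Section \ref{sec:prelim} contains the estimates for almost straight curves. Theorem \ref{thm:wp} is proved in Section \ref{sec:wp}, Theorems \ref{thm:loj} and \ref{thm:conv} in Section \ref{sec:long}, and Theorem \ref{thm:mult} in Section \ref{sec:mult}. The proof of the o-minimal lemma is deferred to the Appendix.

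\section{Preliminary results}\label{sec:prelim}

In this section all curves and networks have energy at most $E$. Unless stated otherwise, the constants $c,C>0$ depend only on $p$, $E$ and the lengths. We begin with a single curve of length $L$ satisfying
\begin{equation}\label{one}
w_s+\La\cdot N(\theta)=f,\qquad w\in H^1_0(0,L).
\end{equation}
Multiplying by $\La\cdot N(\theta)$ and integrating by parts gives
\begin{equation}\label{testN}
\|\La\cdot N(\theta)\|^2=\int f\,\La\cdot N(\theta)-\int|\theta_s|^p\,\La\cdot T(\theta).
\end{equation}
The next lemma is a qualitative form of \cite[Lemma 1]{LLS}, which is also used in \cite{NP}.

\begin{lem}\label{lem:bent}
If $L-|P(\theta)|\ge d_0>0$, then $\|\La\cdot N(\theta)\|\ge c|\La|$ for all $\La\in\R^2$. If also \eqref{one} holds, then $|\La|\le C(1+\|f\|)$. Here $c$ and $C$ depend on $d_0$ as well.
\end{lem}

\begin{proof}
Modulo $2\pi$, the admissible $\theta$ form a compact subset of $C^0([0,L])$. If $\La\cdot N(\theta)\equiv0$ with $\La\neq0$, then $\theta$ is constant and $|P(\theta)|=L$. This proves the first claim, and the second follows from \eqref{testN}.
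\end{proof}

Now suppose that $x=L-|P(\theta)|$ is small, and write $P(\theta)=(L-x)T(\alpha)$. Then $u=\theta-\alpha$ satisfies $\int\sin u=0$ and $\int(1-\cos u)=x$. The energy bounds a H\"older seminorm of $u$. So there is $x_0\in(0,\min\{1,L/16\})$ such that, for $x\le x_0$, we have $|u|\le1$ after subtracting a multiple of $2\pi$. We always use this normalization. Then $u$ has a zero and $\cos u\ge\frac12$. With
\[
\rho=\|\sin u\|,\qquad K=\int|u_s|^p\cos u,
\]
we obtain
\begin{equation}\label{small}
x\le\rho^2\le2x,\qquad 2x\le\|u\|^2\le Cx,\qquad\Big|\int\sin u\cos u\Big|\le x,\qquad\frac p2F(\theta)\le K\le pF(\theta).
\end{equation}
Put $a=\La\cdot T(\alpha)$ and $b=\La\cdot N(\alpha)$, so that $\La\cdot N(\theta)=b\cos u-a\sin u$. Testing \eqref{one} with $1$ and with $\sin u$ yields
\begin{equation}\label{ab}
(L-x)b=\int f,\qquad\int f\sin u=-K-a\rho^2+b\int\sin u\cos u .
\end{equation}

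For $\bt\in H$, let $P$ be the common chord and set
\[
x=L_3-|P|,\qquad J=\{j:L_j=L_3\}.
\]
Thus $x=0$ means that the shortest curves are straight. If $x\le x_0$, we write $u^j,\rho_j,K_j,a_j,b_j$ for the above quantities of a curve $j\in J$, and we put $A=\sum_{j\in J}a_j$.

\begin{lem}\label{lem:key}
Let $\bt\in H$, $w^j\in H^1_0(I_j)$ and $\sum_j\La_j=0$. Put $f^j=w^j_s+\La_j\cdot N(\theta^j)$ and $\delta=\|(f^j)_j\|$.

(i) If $x\le x_0$, then $|A|\le C(1+\delta)$, and $|b_j|\le C\delta$ for $j\in J$.

(ii) We have $\|w^j_s\|\le C(1+\delta)$ for $j=1,2,3$.

(iii) If $\delta\le1$, there are $\tilde\La_j$ with $\sum_j\tilde\La_j=0$, $|\tilde\La_j|\le C$ and $\|w^j_s+\tilde\La_j\cdot N(\theta^j)\|\le C\delta$.
\end{lem}

\begin{proof}
If $x>x_0$, Lemma \ref{lem:bent} applies to all three curves and gives (ii) and (iii). Let $x\le x_0$. The same lemma gives $|\La_j|\le C(1+\delta)$ for $j\notin J$. Since $A=-\sum_{j\notin J}\La_j\cdot T(\alpha)$, this and \eqref{ab} prove (i).

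As $K_j\ge0$, \eqref{small} and \eqref{ab} give the upper bound $a_j\sqrt x\le C\delta$ for each $j\in J$. The $a_j$ add up to $A$, so a lower bound follows too, and
\[
|a_j|\sqrt x\le C(\delta+\sqrt x)\qquad(j\in J).
\]
Hence $\|\La_j\cdot N(\theta^j)\|\le C(1+\delta)$, which proves (ii).

Let $\delta\le1$. If $\delta<\sqrt x$, the $a_j$ are bounded and we take $\tilde\La=\La$. Otherwise we replace each $a_j$ by $A/|J|$. This changes $f^j$ by $(a_j-A/|J|)\sin u^j$, whose norm is at most $C(\delta+\sqrt x)\le C\delta$.
\end{proof}

Along a weak solution we take $f^j=\theta^j_t$ and $\delta=\|\bt_t\|$, and a prime denotes the time derivative. When $0<x\le x_0$ we set
\[
\omega=\sum_{j\in J}\rho_j^{-2},\qquad B=\sum_{j\in J}K_j\rho_j^{-2},\qquad\bar b=\max_{j\in J}|b_j|.
\]
We also write $Y=\sum_{j\in J}F(\theta^j)$. By \eqref{small}, $\omega$ is comparable to $1/x$ and $B$ to $Y/x$.

\begin{lem}\label{lem:apriori}
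Let $\bt$ be a weak solution on $[0,t_*)$.

(i) We have $w^j\in L^2_{\rm loc}([0,t_*);H^1_0(I_j))$, each $F(\theta^j)$ is locally absolutely continuous, and
\begin{equation}\label{Fj}
F(\theta^j)'=-\|f^j\|^2+\La_j\cdot P' .
\end{equation}
In particular \eqref{energy} holds, and we may take $E=F(\bt(0))$.

(ii) At almost every time with $0<x\le x_0$, and for $j\in J$,
\begin{gather}
x'=-K_j-a_j\rho_j^2+O(|b_j|x),\qquad\omega x'=-B-A+O(\bar b),\label{xprime}\\
-CY-C(1+\delta)x\le x'\le-cY+C(1+\delta)x,\qquad|a_j|\le C\Big(\frac Yx+|A|+\bar b\Big).\label{xbounds}
\end{gather}

(iii) If $x(t_0)=0$, then $x(t)=0$ for all $t\ge t_0$.
\end{lem}

\begin{proof}
The energy is bounded on compact time intervals, so Lemma \ref{lem:key}(ii) gives the claim on $w^j$. The function $-w^j_s$ belongs to the $L^2$-subdifferential of the convex functional $F$ at $\theta^j$. Both it and $\theta^j_t$ are square integrable in $(s,t)$. By the chain rule \cite[Lemme 3.3]{Bre}, $F(\theta^j)$ is then absolutely continuous with derivative $-\int w^j_sf^j$. Since $P'=\int f^jN(\theta^j)$, this is \eqref{Fj}. Summing over $j$ gives \eqref{energy}.

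For $x\le x_0$ and $j\in J$, the formula for $P'$ reads
\begin{equation}\label{xalpha}
x'=\int f^j\sin u^j,\qquad(L_3-x)\alpha'=\int f^j\cos u^j .
\end{equation}
With \eqref{ab} this gives the first identity in \eqref{xprime}. Dividing by $\rho_j^2$ and summing gives the second. The two identities and Lemma \ref{lem:key}(i) imply \eqref{xbounds}. Finally, $x'=0$ almost everywhere on $\{x=0\}$. So $x'\le C(1+\delta)x$ almost everywhere on $\{x\le x_0\}$, and Gronwall's lemma gives (iii).
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:wp}

For existence we use the implicit scheme of \cite{NP}, and restart it with two curves glued together if they become straight. For uniqueness we use a semiconvexity argument of the kind familiar from \cite{DMT}. It avoids any comparison between the multipliers of two solutions.

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\emph{Existence.} Call $\bt_0$ \emph{collapsed} if $L_2=L_3$ and $x(\bt_0)=0$. If $\bt_0$ is collapsed and $L_1=L_3$, it is a critical point with $\La=0$, and we are done. If it is collapsed and $L_1>L_3$, then $\theta^2_0-\theta^3_0$ is a constant in $2\pi\Z$, and we put
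\[
H_0=\{\bt\in H:\theta^2-\theta^3=\theta^2_0-\theta^3_0\}.
\]
If $\bt_0$ is not collapsed, we put $H_0=H$.

Given $\tau>0$, let $\bt_i$ minimize $F(\bt)+\frac1{2\tau}\|\bt-\bt_{i-1}\|^2$ on $H_0$, for $i=1,2,\dots$ Minimizers exist because $H_0$ is sequentially weakly closed. With $V_i=(\bt_i-\bt_{i-1})/\tau$, minimality gives
\[
F(\bt_i)+\frac\tau2\|V_i\|^2\le F(\bt_{i-1}).
\]
So on bounded time intervals the piecewise affine interpolants are bounded in $L^\infty(W^{1,p})\cap H^1(L^2)$. Along a sequence $\tau\to0$, they and the piecewise constant interpolants $\bar{\bt}_\tau$ converge locally uniformly in $(s,t)$ to a map $\bt$ of the same class. It is defined for all $t\ge0$, takes values in $H_0$, and starts at $\bt_0$.

If $L_2=L_3$ and $\bt_0$ is not collapsed, let $t_*\in(0,\infty]$ be the first time at which $x(\bt(t))=0$. In the other cases let $t_*=\infty$. Fix $t_1<t_*$ and let $\tau$ be small.

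If $H_0=H$, Lemma \ref{lem:bent} applies uniformly to the first two curves of $\bar{\bt}_\tau(t)$, $t\le t_1$. In particular the map $P$ has surjective differential at these curves, so the Lagrange multiplier rule gives
\[
V^j_i=(w^j_i)_s+\La_{j,i}\cdot N(\theta^j_i),\qquad w^j_i\in H^1_0(I_j),\qquad\sum_j\La_{j,i}=0 .
\]
If $\bt_0$ is collapsed, the free variables are $\theta^1$ and $\theta^3$, the only constraint is $P(\theta^1)=P(\theta^3)$, and Lemma \ref{lem:bent} applies to the first curve. We get the same equations with $\La_{2,i}=\La_{3,i}=-\La_{1,i}/2$. In both cases Lemma \ref{lem:bent} gives $|\La_{j,i}|\le C(1+\|V_i\|)$.

Along a subsequence, the interpolated multipliers therefore converge weakly in $L^2(0,t_1)$, and the moments $\bar w^j_\tau$ converge weakly in $L^2(0,t_1;H^1_0(I_j))$ to some $w^j$. The equations pass to the limit. So does the convexity inequality
\[
\int_0^{t_1}\big(F(\psi)-F(\bar\theta^j_\tau)\big)\,dt\ge-\int_0^{t_1}\!\!\int(\bar w^j_\tau)_s\,(\psi-\bar\theta^j_\tau)\,ds\,dt,\qquad\psi\in L^\infty(0,t_1;W^{1,p}(I_j)).
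\]
Taking $\psi=\theta^j\pm h\phi$ in the limit inequality and letting $h\downarrow0$, we find $w^j=|\theta^j_s|^{p-2}\theta^j_s$. Thus $\bt$ is a weak solution on $[0,t_*)$. If $t_*<\infty$, then $\bt(t_*)$ is collapsed, and we continue with the global solution starting from it.

\emph{Uniqueness.} Let $\bt$ and $\tilde{\bt}$ be weak solutions that agree at a time $t_0$. By continuity, it suffices to show that they agree shortly after $t_0$.

On a short interval $(t_0,t_1)$ we may assume $|\La|\le C(1+\|\bt_t\|)$, and likewise for $\tilde\La$. If $x(t_0)>0$, this follows from Lemma \ref{lem:bent}. If $x(t_0)=0$, then $x$ stays zero by Lemma \ref{lem:apriori}(iii). The $a_j$ then multiply $\sin u^j=0$, so we may replace them by $A/|J|$ and use Lemmas \ref{lem:bent} and \ref{lem:key}(i).

Both networks lie in $H$, so $\sum_j\La_j\cdot\int(T(\tilde\theta^j)-T(\theta^j))=0$. Taylor's formula gives
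\[
\Big|\sum_j\int\La_j\cdot N(\theta^j)\,(\tilde\theta^j-\theta^j)\Big|\le\frac12|\La|\,\|\bt-\tilde{\bt}\|^2,
\]
and the same holds with the two solutions exchanged. Subtracting the equations and using the monotonicity of $y\mapsto|y|^{p-2}y$, we obtain
\[
\frac d{dt}\|\bt-\tilde{\bt}\|^2\le(|\La|+|\tilde\La|)\,\|\bt-\tilde{\bt}\|^2 .
\]
Gronwall's lemma gives uniqueness. The remaining assertions are in Lemma \ref{lem:apriori}(i).
\end{proof}

\section{Long-time behavior}\label{sec:long}

Here \emph{definable} means definable in $\R_{\rm an}^{\R}$. This is the real field expanded by the restrictions of analytic functions to compact boxes and by all real powers on $(0,\infty)$. It is o-minimal and polynomially bounded \cite{Mil}. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:omin}
Let $S\subset\R^d\times(0,1]^M$ be a bounded definable set, and let $\Gamma:S\to\R$ and $D:S\to[0,\infty)$ be definable, with $\Gamma$ of class $C^1$ near $S$. Suppose that $\Gamma'\le D|y'|$ along every $C^1$ curve $(y,\sigma)$ in $S$ on which $\sigma_1,\dots,\sigma_M$ are nondecreasing. Then there is $\ve\in(0,1)$ such that $D\ge\Gamma^{1-\ve}$ at all points of $S$ with $0<\Gamma<\ve$ and $\max_j\sigma_j<\ve$.
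\end{lem}

\subsection{The finite dimensional reduction}

\begin{prop}\label{prop:red}
Let $(\theta_i,\La_i,f_i)$ solve \eqref{one}, with $\La_i$ bounded, $\|f_i\|\le\delta_i$ and $0<\delta_i\to0$. After passing to a subsequence, there are a bounded open box $Z$, definable $C^1$ maps
\[
\ell:Z\to\R^2,\qquad g:Z\to\R,\qquad h:Z\to[0,\infty),
\]
points $z_i\in Z$, positive integers $n_i\to\infty$ and constants $C,\kappa>0$ such that the functions $\Gamma_i=g+n_ih+P(\theta_i)\cdot\ell$ satisfy
\[
\ell(z_i)=\La_i,\qquad|\Gamma_i(z_i)-F(\theta_i)|\le C\delta_i^{1+\kappa},\qquad|\nabla\Gamma_i(z_i)|\le C\delta_i .
\]
\end{prop}

\begin{proof}
We drop the index $i$ and pass to subsequences freely. Constants do not depend on $i$. The requirement $n_i\to\infty$ can be ignored: if $n_i$ is constant, we absorb $nh$ into $g$ and then take $h=0$, $n_i=i$. By \eqref{one}, $\|w_s\|$ and $\max|\theta_s|$ are bounded.

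\medskip\noindent\emph{Step 1: straight curves.} Suppose that $\max|w|\le C\delta$. Then $F(\theta)\le C\delta^q$ and $x=L-|P(\theta)|\to0$, so \eqref{small} and \eqref{ab} apply. In particular $|b|\le C\delta$. We have $\int|u_s|^p=-\int w_su\le C\sqrt x$, and therefore
\[
K\le\int|u_s|^p\le\max|w|\int|u_s|\le C\delta x^{1/(2p)} .
\]
By \eqref{ab}, $|a|x\le C\delta x^{1/(2p)}$. Use the variables $z=(\La,\alpha,\xi)$, with $\xi=x^{1/(2p)}$ at the point $z_i$, and set
\[
\ell(z)=\La,\qquad g(z)=-(L-|\xi|^{2p})\,\La\cdot T(\alpha),\qquad h=0 .
\]
At $z_i$ we have $\Gamma=0$, $\nabla_\La\Gamma=0$, $|\partial_\alpha\Gamma|\le L|b|\le C\delta$ and $|\partial_\xi\Gamma|=2p|a|\xi^{2p-1}\le C\delta$, as required.

\medskip\noindent\emph{Step 2: the pendulum equation.} From now on assume $\max|w|/\delta\to\infty$. Then $\La\ne0$. Write $\La=-rT(\beta)$ with $r>0$, and put $\psi=\theta-\beta$. Equation \eqref{one} becomes
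\begin{equation}\label{pend}
w_s+r\sin\psi=f .
\end{equation}
The function $\psi$ takes a value in $2\pi\Z$. To see this, suppose by symmetry that $w(s_1)=\max|w|$, and consider the component of $\{w>0\}$ containing $s_1$. On it $\psi$ increases. Since $w(s_1)>\int|f|$, \eqref{pend} shows that $\sin\psi$ is negative somewhere in this component before $s_1$ and positive somewhere after $s_1$. So, after subtracting a multiple of $2\pi$, we have $\psi(s_0)=0$ for some $s_0$.

Define
\[
m=\frac2q|w|^q+4r\sin^2\frac\psi2,\qquad k=\sqrt{m/r},\qquad\bar m=m(L),\qquad\bar k=k(L)=2\Big|\sin\frac{\psi(L)}2\Big|\le2 .
\]
By \eqref{pend}, $m_s=2f\psi_s$. Since $|\psi_s|^p=|w|^q\le Cm$, we get $|(m^{1/q})_s|\le C|f|$ where $m>0$. As $\max m^{1/q}/\delta\to\infty$, it follows that $m>0$ everywhere and
\begin{equation}\label{eta}
\eta:=\delta\bar m^{-1/q}\to0,\qquad\int|m_s|\le C\bar m\eta,\qquad\int|k_s|\le C\bar k\eta .
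\end{equation}

We may assume that $\bar k$ converges. \emph{If $\bar k\to2$, then $r\ge c$ and $p>2$.} Indeed, in this case $y=\cos(\psi/2)$ satisfies $y(s_0)=1$ and $y(L)\to0$. Hence $\max|\psi_s|\ge c$, and so $4r\ge\bar m\ge c$. Moreover $\frac2q|\psi_s|^p\le4ry^2+C\delta$ by \eqref{eta}. For $p\le2$ this gives $|y_s|\le C(|y|+\delta^{1/p})$, and Gronwall's lemma contradicts $y(s_0)=1$. We put
\[
\nu=\frac12+\frac1p<1\quad\text{if }\bar k\to2,\qquad\nu=0\quad\text{otherwise}.
\]

\medskip\noindent\emph{Step 3: the model.} For $0<k\le2$ let
\[
\cI(k)=k^{1+2/q}\int_{-1}^1\frac{\big(\frac q2(1-y^2)\big)^{1/q}}{\sqrt{1-k^2y^2/4}}\,dy,\qquad\cG(r,k)=rL-\frac12Lrk^2+n\,r^{1/q}\cI(k).
\]
The integral is analytic for $|k|<2$, so $\cI$ is definable on $(0,k_1)$ for each $k_1<2$. For $p>2$ it is definable on all of $(0,2)$. In fact the integral is a constant multiple of ${}_2F_1(\frac12,\frac12;\frac32+\frac1q;\frac{k^2}4)$, and $\frac12+\frac1q$ is not an integer. By Gauss's connection formula \cite[15.3.6]{AS}, it equals $\phi_1(k)+(4-k^2)^{1/2+1/q}\phi_2(k)$ near $k=2$, with $\phi_1,\phi_2$ analytic at $2$.

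Put $X=\int\cos\psi$ and $G=F(\theta)-\La\cdot P(\theta)=F(\theta)+rX$. We distinguish two cases:
\[
\text{(W)}\quad(2-\bar k)/\eta\to\infty,\qquad\qquad\text{(F)}\quad2-\bar k\le C\eta .
\]
Set $\hat k=\bar k$ in case (W) and $\hat k=2$ in case (F). In both cases $|m-r\hat k^2|\le C\bar m\eta$. In Steps 4 and 5 we find an integer $n\ge1$ such that
\begin{align}
|G-\cG(r,\hat k)|&\le C\bar m\eta^{2-\nu},\label{value}\\
|\partial_k\cG(r,\bar k)|&\le C\delta\,\bar k^{2/p-1}(2-\bar k)^{-\nu}\qquad\text{in case (W)}.\label{dk}
\end{align}

These estimates imply the proposition. Take
\[
\ell=-rT(\beta),\qquad g=rL-\tfrac12Lrk^2,\qquad h=r^{1/q}\cI(k).
\]
In case (F) we fix $k=2$ and use the coordinates $(r^{1/p},\beta)$. In case (W) we add the coordinate $\xi=k^{2/p}-(2-k)^{1-\nu}$, where $k$ ranges in $(0,2)$ if $\bar k\to2$, and in some $(0,k_1)$ with $k_1<2$ otherwise. At the point $z_i$ given by $(r,\beta,\hat k)$ we have $\Gamma-F(\theta)=\cG-G$. With $\kappa=\min\{1-\nu,q-1\}$, \eqref{value} gives
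\[
|\Gamma-F(\theta)|\le C\bar m\eta^{1+\kappa}=C\delta^{1+\kappa}\bar m^{1-(1+\kappa)/q}\le C\delta^{1+\kappa}.
\]
Next, $\partial_\beta\Gamma=-r\int\sin\psi=-\int f=O(\delta)$. In case (W), \eqref{dk} gives $\partial_\xi\Gamma=O(\delta)$, because $d\xi/dk\ge ck^{2/p-1}(2-k)^{-\nu}$. Finally $\partial_r\Gamma=\partial_r\cG-X$, and the definitions of $m$ and $\cG$ give
\[
pr(X-L)=(p-1)(G-rL)-\frac12\int m,\qquad pr(\partial_r\cG-L)=(p-1)(\cG-rL)-\frac12Lr\hat k^2 .
\]
Subtracting, we find $r|\partial_r\Gamma|\le C\bar m\eta=C\delta\bar m^{1/p}\le C\delta r^{1/p}$. So the derivative of $\Gamma$ with respect to $r^{1/p}$ is $O(\delta)$ as well.

\medskip\noindent\emph{Step 4: the wavelike case} (W). By \eqref{eta}, $k/\bar k\to1$ and $(2-k)/(2-\bar k)\to1$ uniformly in $s$. In particular $k<2$, and hence $|\psi|<\pi$.

We use a Pr\"ufer type transformation. Let $(\cc,\sn)$ be the periodic $C^1$ parametrization of the curve $\cc^2+\frac2q|\sn|^q=1$ with
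\[
\cc'=|\sn|^{q-2}\sn,\qquad\sn'=-\cc,\qquad(\cc,\sn)(0)=(1,0),
\]
and let $2\pi_*$ be its period. The zeros of $\sn$ are simple and form the set $\pi_*\Z$. Those of $\cc$ form the set $\pi_*/2+\pi_*\Z$. Define an absolutely continuous phase $\vp(s)$ by
\[
2\sin\frac\psi2=k\,\cc(\vp),\qquad w=m^{1/q}\sn(\vp),
\]
and put $R=R(k,\vp)=\sqrt{1-k^2\cc^2/4}$, so that $R=\cos(\psi/2)$ along the curve. Differentiating and using \eqref{pend}, we obtain
\begin{equation}\label{pruefer}
\frac{k_s}k=m^{-1/q}f\,\cc'(\vp),\qquad\vp_s=\frac{m^{1/p}}kR-m^{-1/q}f\,\cc(\vp).
\end{equation}
The boundary conditions give $\vp_0:=\vp(0)\in\pi_*\Z$ and $\vp(L)=\vp_0+n\pi_*$ with $n\in\Z$. By \eqref{pruefer} the negative part of $\vp_s$ has integral $O(\eta)$. Since $\cc(\vp(s_0))=0$, it follows that $n\ge1$ and $|\vp-\vp_0|\le(n+1)\pi_*$. Integrating \eqref{pruefer} also shows that
\begin{equation}\label{nbound}
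n\,km^{-1/p}\le C .
\end{equation}

For fixed $r$, and with $m=rk^2$, define
\[
\cT(k,\vp)=km^{-1/p}\int_{\vp_0}^\vp\frac{d\vp'}R,\qquad\cA(k,\vp)=km^{1/q}\int_{\vp_0}^\vp\frac{|\sn|^q}R\,d\vp' .
\]
We claim that along the curve
\begin{equation}\label{Tder}
|\cT_\vp|+k|\cT_k|\le C\Big(\max_\vp R^{-1}+\int_0^{\pi_*}R^{-3}\,d\vp\Big)\le C(2-\bar k)^{-\nu}.
\end{equation}
The first inequality follows from \eqref{nbound}. The second is clear if $\bar k\not\to2$. If $\bar k\to2$, it follows from $R^2\ge c\,(2-k+\operatorname{dist}(\vp,\pi_*\Z)^q)$ and $\frac32-\frac1q=\nu>\frac12$. By \eqref{pruefer} and \eqref{Tder},
\begin{equation}\label{time}
|\cT(k(s),\vp(s))-s|\le C\eta(2-\bar k)^{-\nu}\le C\eta^{1-\nu}\qquad(0\le s\le L).
\end{equation}

Next we have the identity
\begin{equation}\label{Ak}
\cA_k=m^{1/q}\,\frac{\sn\,\cc}R+rk\,\cT .
\end{equation}
Both sides vanish at $\vp_0$, and both have $\vp$-derivative $m^{1/q}|\sn|^q\big((1+\frac2q)R^{-1}+\frac14k^2\cc^2R^{-3}\big)$. Since $R\psi_s=k\cc'\vp_s+\cc k_s$, \eqref{Ak} gives $\frac d{ds}\cA=w\psi_s+\frac12\cT m_s$. At $s=L$, the substitution $y=\cc(\vp')$ shows that $\cA=nr^{1/q}\cI(\bar k)$. Therefore
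\[
G=rL+\int\Big(w\psi_s-\frac m2\Big)=\cG(r,\bar k)+\frac12\int(s-\cT)\,m_s\,ds,
\]
and \eqref{value} follows from \eqref{eta} and \eqref{time}. Evaluating \eqref{Ak} at $\vp(L)$, where $\sn=0$, gives
\[
\partial_k\cG(r,\bar k)=r\bar k\,\big(\cT(\bar k,\vp(L))-L\big).
\]
Since $r\bar k\eta=\delta r^{1/p}\bar k^{2/p-1}$, \eqref{time} yields \eqref{dk}.

\medskip\noindent\emph{Step 5: the flat-core case} (F). Here $\bar k\to2$, so $p>2$, $r\ge c$, and $\eta$ is comparable to $\delta$. Put $y=|\cos(\psi/2)|$ and $W=W(\psi)=(2qry^2)^{1/q}$. Then
\[
|\psi_s|^p=W^q+O(\delta),\qquad G+rL=\int\Big(\frac1p|\psi_s|^p+\frac1qW^q\Big),\qquad\cG(r,2)+rL=n\int_{-\pi}^\pi W\,d\psi .
\]
Choose $C_0$ so large that $\frac12W^q\le|\psi_s|^p\le2W^q$ wherever $y\ge C_0\sqrt\delta$, and let $U=\{s:y>C_0\sqrt\delta\}$. On $\overline U$ we have $w\ne0$, so $0,L\notin\overline U$. On each component of $U$, the function $\psi$ thus runs monotonically through one full component of $\{|\cos(\cdot/2)|>C_0\sqrt\delta\}$. Let $n$ be the number of components of $U$. Then $1\le n\le C$, because $s_0\in U$ and $|\psi_s|\le C$.

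On $U$ the defect in Young's inequality satisfies
\[
0\le\frac1p|\psi_s|^p+\frac1qW^q-|\psi_s|W\le C\,\frac{(|\psi_s|^p-W^q)^2}{W^q}\le C\delta^2y^{-2}.
\]
Since $|\psi_s|\ge cy^{2/p}$ on $U$, changing variables from $s$ to $\psi$ shows that the defect has integral at most $C\delta^2(\sqrt\delta)^{-1-2/p}=C\delta^{2-\nu}$. Also
\[
\int_U|\psi_s|W\,ds=n\int_{-\pi}^\pi W\,d\psi+O(\delta^{1/2+1/q}),\qquad\text{and}\qquad\frac12+\frac1q=2-\nu .
\]
The complement of $U$ consists of $n+1$ intervals. On each of them $\psi$ differs from an odd multiple of $\pi$ by a function $v$ with $|v|\le C\sqrt\delta$, and $|w|\le C\delta^{1/q}$. Multiplying \eqref{pend} by $v$ and integrating over such an interval gives
\[
\int|v_s|^p+r\int v\sin v=[wv]-\int fv\le C\delta^{1/2+1/q}.
\]
Since $W^q\le Crv\sin v$ there, these intervals contribute $O(\delta^{2-\nu})$ to $G+rL$. This proves \eqref{value}.
\end{proof}

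\subsection{The gradient inequality and convergence}

\begin{proof}[Proof of Theorem \ref{thm:loj}]
If the claim fails, there are admissible pairs $(\bt_i,\La_i)$ with $v_i:=F(\bt_i)-e\in(0,1/i)$ for which the right-hand side is less than $\delta_i:=v_i^{1-1/i}$. Apply Proposition \ref{prop:red} to each of the $M$ curves in turn, obtaining $Z_j,\ell_j,g_j,h_j$ and $z_{j,i},n_{j,i}$. Let $S$ be the set of all $(z_j,P_j,\sigma_j)_{j\le M}$ with
\[
z_j\in Z_j,\quad|P_j|\le L_j,\quad\sigma_j\in(0,1],\quad(P_j)_j\in\mathbf P_0+\cV,\quad(\ell_j(z_j))_j\in\cV^\perp .
\]
This set is bounded and definable. Put
\[
\Gamma=\sum_j\Big(g_j(z_j)+\frac{h_j(z_j)}{\sigma_j}+P_j\cdot\ell_j(z_j)\Big)-e,\qquad D=|\nabla_z\Gamma| .
\]
Along a $C^1$ curve in $S$ we have $\sum_jP_j'\cdot\ell_j=0$. Since $h_j\ge0$, it follows that $\Gamma'\le D|z'|$ if all $\sigma_j$ are nondecreasing. So Lemma \ref{lem:omin} applies, with $y=(z,P)$.

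At the points $(z_{j,i},P(\theta^j_i),1/n_{j,i})_j$ of $S$ we have $\sigma_j\to0$, $D\le C\delta_i$ and $\Gamma=v_i+O(\delta_i^{1+\kappa})=v_i(1+o(1))$. The lemma gives $(v_i/2)^{1-\ve}\le Cv_i^{1-1/i}$ for large $i$, with a fixed $\ve>0$. This is impossible as $v_i\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $e=\lim_{t\to\infty}F(\bt(t))$ and $v=F(\bt)-e$, so that $v'=-\delta^2$. If $v$ vanishes at some time, the solution is constant from then on. Otherwise, for almost every large $t$,
\[
v^{1-\ve}\le C\delta .
\]
For $\delta\le1$ this follows from Theorem \ref{thm:loj}, applied with the multipliers of Lemma \ref{lem:key}(iii). For $\delta>1$ it is trivial. We now follow \L ojasiewicz's classical argument. We have $v'\le-cv^{2-2\ve}$ and $-(v^\ve)'\ge c\delta$, and so for large $t$
\[
v(t)\le Ct^{-1/(1-2\ve)},\qquad\int_t^\infty\delta\,dt'\le Cv(t)^\ve .
\]
Hence $\bt(t)$ converges in $L^2$, at an algebraic rate, to some $\bt_\infty$. By the energy bound the convergence is uniform and $\bt_\infty\in H$.

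Choose $t_i\to\infty$ at which \eqref{flow} holds and $\delta(t_i)\to0$. By Lemma \ref{lem:key}, along a subsequence the $\tilde\La_j(t_i)$ converge, and the $w^j(t_i)$ converge weakly in $H^1_0$ and uniformly. Then the $\theta^j_s(t_i)$ converge uniformly too. So $\bt_\infty$ is a critical point and $F(\bt_\infty)=e$. Finally, the uniform convexity of $\int|\cdot|^p$ on bounded subsets of $L^p$ gives
\[
c\,\|(\bt-\bt_\infty)_s\|_{L^p}^{\max\{p,2\}}\le F(\bt)-F(\bt_\infty)-\sum_j\int w^j_\infty(\theta^j-\theta^j_\infty)_s\le v+C\|\bt-\bt_\infty\| .
\]
This yields the rate in $W^{1,p}$.
\end{proof}

\begin{rem}\label{rem:false}\rm
For $p>2$ no inequality of the form $|F-F(\bt_*)|^{1-\ve}\le C\delta$ need hold near a critical theta-network $\bt_*$. Take $L_1=L_2$. The equation $\psi_s=W(\psi)^{q-1}$ has a solution that runs from $-\pi$ to $\pi$ within a length proportional to $r^{-1/p}$. For large $r$, extend it by a constant to $(0,L_1)$. This gives a solution of \eqref{pend} with $f=0$, multiplier $rP/|P|$, and chord length and energy
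\[
d(r)=L_1-\tfrac1q\cI(2)r^{-1/p},\qquad F_1(r)=\tfrac1p\cI(2)r^{1/q}.
\]
Note that $F_1'=rd'$. Fix a large $r_*$ and let $L_3=d(r_*)$. Two copies of this curve and a segment form a critical point $\bt_*$.

Now replace the segment by a solution of $w_s+2r\sin\psi=0$ of small amplitude $k$. Its half period is of order $k^{1-2/p}$. The mean value of $\cos\psi$ over a half period is a number $\mu(k)<1$ that does not depend on $r$ and tends to $1$ as $k\to0$. Determine $r=r(k)$ by $d(r)=L_3\mu(k)$. By continuity, $L_3$ is an integer multiple of the half period along a sequence $k\to0$. This gives critical points converging to $\bt_*$. With $x=L_3-d(r)>0$, the third curve has energy $\frac{2r}p\int\psi\sin\psi=(\frac4p+o(1))r_*x$. The total energy is therefore
\[
F(\bt_*)-\Big(2-\frac4p+o(1)\Big)r_*x<F(\bt_*).
\]
\end{rem}

\section{Bounds on the Lagrange multipliers}\label{sec:mult}

For $p\ge2$ we control the Dirichlet quotient $Q=Y/x$, as in proofs of backward uniqueness \cite{BT}. For $p<2$ we exploit the finite time extinction typical of the singular $p$-Laplacian.

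\begin{proof}[Proof of Theorem \ref{thm:mult}]
(i) We have $\sum_j\int f^j\La_j\cdot N(\theta^j)=\sum_j\La_j\cdot P'=0$. Summing \eqref{testN} over $j$ therefore gives
\begin{equation}\label{sumN}
\sum_j\|\La_j\cdot N(\theta^j)\|^2\le p\sum_j|\La_j|F(\theta^j).
\end{equation}
If $L_3<L_2$ or $x>x_0$, this and Lemma \ref{lem:bent} bound the multipliers, as in \cite{NP}. If $x\le x_0$ and $j\in J$, then \eqref{small} and $x_0\le L_3/16$ give $\|\La_j\cdot N(\theta^j)\|^2\ge c(b_j^2+xa_j^2)$. Setting $Q=0$ when $x=0$, we deduce from \eqref{sumN} that
\[
\sum_{j\notin J}|\La_j|^2+\sum_{j\in J}(b_j^2+xa_j^2)\le C(1+Q^2).
\]
So $|A|+\max_{j\in J}|b_j|\le C(1+Q)$. If $x>0$, \eqref{xbounds} then gives $|a_j|\le C(1+Q)$. If $x=0$, we choose $a_j=A/|J|$. With this convention the multipliers are determined by \eqref{flow} and are measurable. It remains to bound $Q$ for $p\ge2$.

Let $0<x\le x_0$ and $j\in J$. Since $p\ge2$, we have $\max|u^j|^2\le2\|u^j\|\|u^j_s\|\le C\sqrt x$. Hence
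\[
B=\frac p2\,Q\,(1+O(\sqrt x)),\qquad\|1-\cos u^j\|^2\le Cx^{3/2}.
\]
Put $v^j=f^j-\alpha'$. By \eqref{xalpha},
\[
\int v^j\cos u^j=0,\qquad\int v^j\sin u^j=x',\qquad|\alpha'|\le C\delta,\qquad|x'|\le C\delta\sqrt x .
\]
In particular $\sum_{j\in J}\|v^j\|^2\ge\omega(x')^2$. By \eqref{ab}, $\La_j\cdot P'=-a_jx'+\alpha'\int f^j$. Using \eqref{Fj}, Young's inequality and then \eqref{xprime}, we obtain
\begin{align*}
Y'&=-\sum_{j\in J}\|v^j\|^2-\alpha'\sum_{j\in J}\int v^j(1-\cos u^j)-Ax'\\
&\le-(1-\sqrt x)\,\omega(x')^2-Ax'+C\delta^2x\ \le\ Bx'+C\delta|x'|+C\delta^2x .
\end{align*}
Since $xQ'=Y'-Qx'$, this and \eqref{xbounds} give
\[
Q'\le\Big(\frac p2-1\Big)Q\,(C-cQ)+C(\delta+\delta^2)(1+Q).
\]
When $x>x_0$ we have $Q\le E/x_0$. So $(\log(1+Q))'\le C(\delta+\delta^2)$ wherever $Q$ exceeds a fixed constant. The right-hand side is integrable on $(0,\infty)$ by \eqref{energy} and Theorem \ref{thm:conv}. By Lemma \ref{lem:apriori}(iii), the set $\{x>0\}$ is empty or an interval containing $0$. Hence $Q$ is bounded.

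\medskip
(ii) Write $L=L_2=L_3$. Let $n$ be odd and $0<\ve\le1/n$, and put
\[
\theta^1_0=\ve_1\cos\frac{\pi s}{L_1},\qquad\theta^2_0=\ve\cos\frac{\pi s}L,\qquad\theta^3_0=\ve\cos\frac{n\pi s}L .
\]
The last two curves have chord $(L\chi(\ve),0)$, where $\chi$ is the Bessel function of order zero. Since $\chi(0)=1$ and $\chi(3)<0$, we can choose $\ve_1\in[0,3]$ with $L_1\chi(\ve_1)=L\chi(\ve)$. Then $\bt_0\in H$ and $0<x(0)\le C\ve^2$. The energy bound, and with it all constants below, does not depend on $n$ or $\ve$.

For $x\le x_0$, Poincar\'e's inequality gives $Y\ge cx^{p/2}$. Also $\int_0^1\delta\,dt\le C$. Since $p<2$, \eqref{xbounds} shows for small $\ve$ that $x\le C\ve^2\le x_0$ on $[0,1]$, and that $x$ vanishes at a first time $t_*\in(0,1)$. It also gives
\begin{equation}\label{intY}
\int_0^{t_*}Y\,dt\le C\ve^2,\qquad\text{and hence}\qquad\int_0^{t_*}|a_2|\,x\,dt\le C\ve^2 .
\end{equation}
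The map $\theta^j(s)\mapsto-\theta^j(L_j-s)$ preserves weak solutions and fixes $\bt_0$, so by uniqueness it fixes $\bt$. Thus on $[0,t_*)$ we have $\alpha=0$ and, for $j=2,3$,
\[
u^j=\theta^j,\qquad b_j=0,\qquad u^j_t=w^j_s-a_j\sin u^j .
\]
By Lemma \ref{lem:bent}, the $a_j$ are uniquely determined and lie in $L^2_{\rm loc}([0,t_*))$.

Extend $u^3$ to an even, $2L$-periodic function of $s$. This extension and $-u^3(\cdot+L/n)$ solve the same periodic initial value problem. By monotonicity and Gronwall's lemma they coincide. So $u^3$ vanishes somewhere in every closed interval of length $L/n$, and $\max|u^3|\le(L/n)^{1/q}\|u^3_s\|_{L^p}$. It follows that
\[
K_3\ge c\,n^{p-1}x^{p/2}.
\]

For $u=u^2$, with moment $w$, consider $\mathcal R=F(u)/\|u\|^p$. Its initial value does not depend on $n$ or $\ve$, and
\[
(\log\mathcal R)'=-\frac{\|w_s\|^2}{F(u)}+\frac{p^2F(u)}{\|u\|^2}+a_2\Big(\frac{p\int u\sin u}{\|u\|^2}-\frac{K_2}{F(u)}\Big).
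\]
The first two terms have a nonpositive sum, because $pF(u)=-\int w_su\le\|w_s\|\|u\|$. The bracket is bounded in absolute value by $C\max|u|^2\le Cx\mathcal R^{2/p}$. Thus $(\mathcal R^{-2/p})'\ge-C|a_2|x$. By \eqref{intY}, $\mathcal R\le2\mathcal R(0)$ for small $\ve$, and so $K_2\le Cx^{p/2}$.

Choose first $n$ large and then $\ve$ small. Then $K_3\ge2K_2$ on $[0,t_*)$, and \eqref{xprime} gives
\[
-x'=2(K_2+a_2\rho_2^2)-(K_3+a_3\rho_3^2)\le4x\,(|a_2|+|a_3|).
\]
Since $\log x\to-\infty$ as $t\uparrow t_*$, the function $|a_2|+|a_3|$ is not integrable on $(0,t_*)$.
\end{proof}

\appendix
\section{Appendix}

We use the following facts on definable sets and maps; see \cite[Chapters 3, 6, 7]{vdD} for (a)--(c) and \cite[Section 4]{vdDM} for (d).
\begin{itemize}
\item[(a)] A definable function of one variable is piecewise $C^1$ and monotone, and its derivative is definable.
\item[(b)] A definable family of nonempty sets has a definable selection.
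\item[(c)] A bounded definable map on $[0,v_1]\times I$, with $I$ an interval, that is continuous in the first variable is jointly continuous after $I$ is replaced by a suitable subinterval.
\item[(d)] A continuous definable map on a compact set is H\"older continuous. This uses polynomial boundedness.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:omin}]
As in \cite{Kur}, we follow points at which $D$ is almost minimal on a level set of $\Gamma$. A second parameter lets us make the $\sigma_j$ increase along the way. For $v,\tau>0$ put
\[
S(v,\tau)=\{(y,\sigma)\in S:\ \Gamma=v,\ \max_j\sigma_j\le\tau\},\qquad\mu(v,\tau)=\inf_{S(v,\tau)}D .
\]
The function $\mu$ is nonincreasing in $\tau$. If for some $\tau$ the set $S(v,\tau)$ is empty for all small $v$, there is nothing to prove. Otherwise, by o-minimality, for each $\tau$ it is nonempty for all small $v$. By (b), choose definably a point
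\[
\zeta(v,\tau)=(y(v,\tau),\sigma(v,\tau))\in S(v,\tau)\qquad\text{with}\quad D(\zeta(v,\tau))\le\mu(v,\tau)+v .
\]
Since $S$ is bounded, $\zeta(0,\tau):=\lim_{v\downarrow0}\zeta(v,\tau)$ exists by (a).

We have $0\le\sigma_j(0,\tau)\le\tau$. By (a), for small $\tau$ each function $\sigma_j(0,\cdot)$ either vanishes identically or has a positive continuous derivative. By (a), (c) and (d), there is a rectangle $[0,v_1]\times[\tau_1,\tau_2]$, with $0<\tau_1<\tau_2$ in this range, on which $\zeta$ is defined and H\"older continuous with some exponent $\kappa\in(0,1]$. Consider the definable curve
\[
(\hat y(v),\hat\sigma(v))=\zeta(v,\tau_1+v^{\kappa/2}).
\]
For small $v>0$ we have $\hat\sigma_j(v)>\hat\sigma_j(0)$. This is clear if $\sigma_j(0,\cdot)\equiv0$, since $\sigma_j>0$ on $S$. Otherwise it follows from
\[
\hat\sigma_j(v)\ge\hat\sigma_j(0)+cv^{\kappa/2}-Cv^\kappa .
\]
By (a), for small $v>0$ the curve is $C^1$ and every $\hat\sigma_j$ is increasing. Along it $\Gamma=v$, so the hypothesis gives $1\le D|\hat y'|$.

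Moreover $|\hat y(v)-\hat y(0)|\le Cv^{\kappa^2/2}$, and each component of $\hat y'$ is monotone and of constant sign near $0$. Hence $|\hat y'(v)|\le Cv^{\kappa^2/2-1}$. We conclude that
\[
\mu(v,\tau_1)\ge\mu(v,\tau_1+v^{\kappa/2})\ge cv^{1-\kappa^2/2}-v\ge v^{1-\kappa^2/4}
\]
for all small $v$. The lemma follows with any sufficiently small $\ve\le\min\{\tau_1,\kappa^2/4\}$.
\end{proof}

\end{document}
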